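\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[vlined,boxed,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\SetKwInput{Input}{Input}
\SetKwInput{Output}{Output}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\problem}[2]{\medskip\noindent\fbox{\parbox{0.96\textwidth}{\textsc{#1.} #2}}\medskip}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Mark}{\mathrm{Mark}}
\newcommand{\I}{\mathcal{I}}

\title{Scheduling Equal-Length Jobs with Release Times and Deadlines\\ on Parallel Machines in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ jobs of a common length $p$, each with a release time and a deadline, to be run without preemption on $m$ identical machines. For one machine, an $O(n\log n)$ algorithm has been known since 1981. For several machines, the best bounds known to us are quadratic in the worst case, already for $m=2$. We give an algorithm with expected running time $O(n\log^4 n\log\log n)$ for all $m$ and $p$, and a deterministic one with time $n\log^{O(1)}n$. They either report infeasibility or return a schedule that minimizes the $k$th completion time for all $k$ simultaneously. The number of machines may also vary over time. The method resembles the scan of two sorted lists by intervals that Brunelli and Viennot designed for temporal walks. We record two such scans as a graph of size $O(n\log n)$, and one shortest path computation with negative weights in that graph determines the schedule. We deduce a near-linear algorithm for maximum lateness, and a near-quadratic one for finding the earliest and latest possible start of every job, for which the previous bound was cubic.
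\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whether a set of jobs can meet its deadlines is a basic task in scheduling. With release times and without preemption, it is NP-hard even on one machine. The classical tractable case is the one where all jobs have the same length $p$. It arises whenever a resource accepts a bounded number of events in any window of fixed duration, as with landings on parallel runways or departures on a shared track.

When $p=1$ and all times are integers, the problem is a matching problem between jobs and time slots. For general $p$ the slots are not given, and a machine may have to stay idle while a job is waiting. For example, take two machines and $p=3$. Suppose that job $A$ must start at time $0$, job $B$ must start at time $1$, and job $C$ may start at any time from $0$ to $6$. Starting both available jobs at time $0$ blocks $B$, whereas the start times $0,1,3$ are feasible. The difficulty is to locate such forced idle periods, which may cause one another. This can be done in near-linear time on a single machine, and it is natural to ask whether the same holds on several machines. We show that it does.

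\smallskip
\textbf{Related work.}
Garey, Johnson, Simons and Tarjan~\cite{GJST81} solved the single-machine problem in $O(n\log n)$ time by computing regions in which no job may start. For $m$ machines, Simons~\cite{Simons83} obtained $O(n^3\log\log n)$ time, which Simons and Warmuth~\cite{SW89} improved to $O(mn^2)$. Brucker and Kravchenko~\cite{BK08} gave a linear programming formulation. D\"urr and Hurand~\cite{DH11} observed that the problem is a system of difference constraints, and hence a shortest path problem with negative weights.

The closest work to ours is by L\'opez-Ortiz and Quimper~\cite{LQ11}. They run the Bellman--Ford algorithm on such a constraint graph without building it, and reach $O(\min\{1,p/m\}\,n^2)$ time. To our knowledge this is the best known bound, and it is quadratic whenever $p\ge m$. Fahimi and Quimper~\cite{FQ15} extended the approach to a number of machines that varies over time. In constraint programming one also asks for the earliest and latest possible start of each job. This is known to take $O(n^2)$ time for one machine~\cite{QLP06} and $O(n^3)$ time for several~\cite{OQ11}.

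Shortest paths with negative integer weights can now be computed in time near-linear in the number of arcs~\cite{BNW22,BCF23,HJS25}. This alone does not improve on~\cite{LQ11}, because the constraint graph has $\Theta(n^2)$ arcs.

\smallskip
\textbf{Contribution.}
We show that the constraint graph can be replaced by a graph with $O(n\log n)$ arcs, built in $O(n\log n)$ time, whatever the values of $m$ and $p$. Combined with~\cite{BCF23} or~\cite{HJS25}, this solves the problem in near-linear time, which is optimal up to logarithmic factors. Even the scaling algorithm of Goldberg~\cite{Goldberg95} gives a subquadratic bound on this graph. If the number of machines changes $K$ times, the same bounds hold with $n+K$ in place of $n$. Table~\ref{tab:compl} compares our results with earlier ones. We do not match the $O(n\log n)$ bound known for one machine.

\begin{table}[t]
\centering
\begin{tabular}{lll}
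\toprule
Problem & Time complexity & Machines\\
\midrule
Feasibility & $O(n\log n)$ \cite{GJST81} & one\\
 & $O(n^3\log\log n)$ \cite{Simons83} & $m$\\
 & $O(mn^2)$ \cite{SW89} & $m$\\
 & $O(\min\{1,p/m\}\,n^2)$ \cite{LQ11} & $m$\\
Extreme starts of all jobs & $O(n^2)$ \cite{QLP06} & one\\
 & $O(n^3)$ \cite{OQ11} & $m$\\
\midrule
\multicolumn{3}{c}{This paper}\\
\midrule
Feasibility, earliest schedule & $O(N\log^4N\log\log N)$, Theorem~\ref{th:main} & varying\\
Maximum lateness & $O(n\log^5n\log\log n)$, Corollary~\ref{cor:lateness} & $m$\\
Extreme starts of all jobs & $O(n^2\log^5n\log\log n)$, Corollary~\ref{cor:bounds} & $m$\\
\bottomrule
\end{tabular}
\caption{Time bounds for $n$ jobs of length $p$. Here $N=n+K$, where $K$ is the number of changes in the number of machines. Our bounds are expected times of algorithms that are always correct. They hold deterministically with larger powers of the logarithm.}
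\label{tab:compl}
\end{table}

Our technique resembles the algorithm of Brunelli and Viennot~\cite{BV22} for minimum-cost temporal walks under waiting-time constraints. There too, the number of compatible pairs of events is quadratic. They avoid listing these pairs by keeping the events in two sorted lists. One list is scanned, and costs are attached to whole intervals of the other, which are split as the scan proceeds. In our setting the second list is sorted by time modulo $p$ for the machine constraints, and by time for the job constraints. With these orders, each scanned event or job changes costs on a constant number of intervals.

One obstacle remains. A temporal walk only moves forward in time, so the algorithm of~\cite{BV22} knows each cost when it needs it and can discard dominated intervals. Our constraints run in both directions, and the final costs are unknown during the scan. We therefore discard nothing, and keep every version of the intervals as nodes of a graph, using the path copying of persistent search trees~\cite{DSST89}. Once the shortest paths are known, the remaining constraints all point forward, and a monotone list of intervals as in~\cite{BV22} produces the start times.

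Section~\ref{sec:def} fixes the notation. Section~\ref{sec:warm} treats, as a warm-up, the case where a lower bound is known for each start time. Section~\ref{sec:main} computes the right lower bounds and proves the main theorem. Section~\ref{sec:solving} applies it to the classical objectives.

\section{Preliminary definitions}\label{sec:def}

All times are integers, and intervals are intervals of integers. An \emph{instance} consists of a length $p\ge1$, of $n$ jobs, and of a function $m:\mathbb Z\to\mathbb N$ giving the number of machines available at each time. Job $j$ has a non-empty \emph{window} $[r_j,d_j)$ of allowed start times. Thus $r_j$ is its release time, and a deadline $D_j$ on its completion corresponds to $d_j=D_j-p+1$. A \emph{breakpoint} of a function $f$ is a time $t$ with $f(t)\ne f(t-1)$. The function $m$ is given by its $K$ breakpoints and its values between them, and we set $N=n+K$. The classical case of a fixed number of machines is $K=0$.

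A \emph{schedule} gives each job a start time $s_j\in[r_j,d_j)$ so that, for every $u$, at most $m(u)$ jobs satisfy $s_j\le u<s_j+p$. Define the \emph{capacity}
\[
c(t)=\min\{n,\;m(t+p-1)\}.
\]
The last condition then says that at most $c(t)$ jobs start in $[t,t+p)$, for every $t$. The function $c$ has at most $K$ breakpoints.

A \emph{sequence} is a list $\sigma_1\le\dots\le\sigma_n$ of times. Its \emph{counting function} is $x_\sigma(t)=|\{k:\sigma_k<t\}|$. It is \emph{admissible} when
\[
x_\sigma(t+p)\le x_\sigma(t)+c(t)\quad\text{for all }t.
\]
We write $\sigma\le\sigma'$ when $\sigma_k\le\sigma'_k$ for all $k$. This is equivalent to $x_\sigma(t)\ge x_{\sigma'}(t)$ for all $t$. The sorted start times of a schedule form an admissible sequence. A schedule is \emph{earliest} if its sequence $\sigma$ satisfies $\sigma\le\sigma'$ for the sequence $\sigma'$ of every schedule.

The \emph{events} of an instance are the times $r_j$ and $d_j$, together with $b-1$ and $b$ for each breakpoint $b$ of $c$. We denote the set of events by $\Theta=\{\theta_1<\dots<\theta_L\}$, so that $L\le2N$. Note that $c$ is constant on each $[\theta_h,\theta_{h+1})$. The \emph{phase} of a time is its residue modulo $p$. In analogy with~\cite{BV22}, the \emph{doubly-sorted representation} of $\Theta$ consists of a list $\Theta^{time}$ sorted by time and a list $\Theta^{phase}$ sorted by phase, with pointers between the two copies of each event. It is computed in $O(N\log N)$ time.

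We work on a word RAM in which the input numbers and $N$ fit in a word, and in which arithmetic operations, including division, take constant time. We use the following published results.
\begin{description}
\item[Shortest paths.] Consider a digraph with $\nu$ nodes, $\mu$ arcs and integer weights at least $-W$, where $W\ge2$, in which a given source reaches all nodes. One can compute all distances from the source, or detect a negative cycle, by a Las Vegas algorithm in expected time $O((\mu+\nu\log\log\nu)\log^2\nu\,\log(\nu W))$~\cite{BCF23}. This can also be done deterministically in time $O(\sqrt\nu\,\mu\log W)$~\cite{Goldberg95}, and in time $\mu\log^{O(1)}\nu$ when the weights are polynomially bounded in $\nu$~\cite{HJS25}.
\item[Matching points to intervals.] Given $n$ intervals and $n$ points on a line, a maximum matching of points to intervals containing them is obtained by taking the points from left to right and giving each one to the unmatched interval containing it that ends first, if there is one~\cite{Glover67}. With a heap this takes $O(n\log n)$ time.
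\item[Selection.] Given two sets $X,Y$ of $O(n)$ numbers, the element of any prescribed rank in the multiset $X+Y$ can be found in $O(n\log n)$ time~\cite{FJ82}.
\end{description}

\section{Warming up: a linear-time scan for placing start times}\label{sec:warm}

We first ignore the jobs and assume that a lower bound is known for the $k$th start time.

\problem{Earliest sequence problem}{Given $p$, the capacity $c$ with its breakpoints sorted, and a sequence $\ell$, find an admissible sequence $\sigma\ge\ell$ such that $\sigma\le\sigma'$ for every admissible $\sigma'\ge\ell$, or report that there is no admissible sequence $\sigma\ge\ell$.}

We place the terms from left to right. Let $A(t)$ be $c(t)$ plus the number of terms placed before time $t$. We will see that the $k$th term can be placed at time $s$ when $k$ is at most the minimum of $A$ over the sliding window $(s-p,s]$. A \emph{run} is a maximal interval on which $A$ is constant. A run whose last time is $u-1$ limits the later start times up to, but not including, its \emph{expiry} $u+p-1$. As in~\cite{BV22}, we store a list $\I$ of pairs $(v,e)$, each made of a value and an expiry, and increasing in both coordinates. The expiries cut the future into consecutive intervals, and each value is the limit imposed so far on one of them. This is a form of the folklore queue for sliding-window minima. Algorithm~\ref{alg:seq} gives the details.

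\begin{algorithm}[t]
\Input{A length $p$, a capacity $c$, and a sequence $\ell$.}
\Output{The earliest admissible sequence $\sigma\ge\ell$, or failure.}
Let $s$ be smaller than $\ell_1$ and than all breakpoints of $c$. Set $k:=0$ and $\I:=\langle(c(s),+\infty)\rangle$.\;
\While{true}{
  \While{$k<n$, $\ell_{k+1}\le s$, and the first value in $\I$ is at least $k+1$\label{l:test}}{Set $k:=k+1$ and $\sigma_k:=s$.}
  \lIf{$k=n$}{\Return $\sigma$.}
  Let $s'$ be the least time greater than $s$ among $\sigma_k+1$ (if $k\ge1$), $\ell_{k+1}$, the breakpoints of $c$, and the first expiry in $\I$. If there is no such finite time, \Return failure.\label{l:next}\;
  Set $s:=s'$ and $v:=c(s)+k$.\;
  \If{$v$ differs from the last value in $\I$}{
    Set the last expiry in $\I$ to $s+p-1$.\;
    Remove from the end of $\I$ all pairs with value at least $v$, and append $(v,+\infty)$.\;
  }
  Remove from the front of $\I$ all pairs with expiry at most $s$.\;
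}
\caption{Computing the earliest admissible sequence above given lower bounds.}
\label{alg:seq}
\end{algorithm}

\begin{theorem}\label{th:seq}
Algorithm~\ref{alg:seq} solves the earliest sequence problem in $O(N)$ time.
\end{theorem}

\begin{proof}
\textit{Correctness.}
A sequence $\sigma$ is admissible if and only if the following holds for every $k$, with $s=\sigma_k$:
\begin{equation}\label{eq:test}
k\le c(t)+|\{i<k:\sigma_i<t\}|\quad\text{for all }t\in(s-p,s].
\end{equation}
Indeed, for such $t$ the right-hand side is $c(t)+x_\sigma(t)$, and $k\le x_\sigma(t+p)$. So admissibility implies~\eqref{eq:test}. Conversely, if $[t,t+p)$ contains a term, then~\eqref{eq:test} for $k=x_\sigma(t+p)$ is the admissibility condition at $t$. If it contains none, that condition is trivial.

Consider the greedy rule that takes for $\sigma_k$ the least $s\ge\max\{\ell_k,\sigma_{k-1}\}$ satisfying~\eqref{eq:test}, with $\sigma_0=-\infty$. If it never gets stuck, it produces an admissible sequence $\sigma\ge\ell$. Now let $\sigma'\ge\ell$ be admissible, and suppose $\sigma_i\le\sigma'_i$ for all $i<k$. The count in~\eqref{eq:test} is at least as large for $\sigma$ as for $\sigma'$, so $s=\sigma'_k$ is a valid choice. Hence $\sigma_k$ exists and $\sigma_k\le\sigma'_k$. By induction, the greedy rule solves the problem.

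It remains to see that the algorithm follows this rule. The function $A$ changes only at a breakpoint of $c$ or one unit after a placed term, and Line~\ref{l:next} skips none of these times. The updates of $\I$ thus preserve the following invariant at Line~\ref{l:test}: among the runs started by time $s$, the list holds, in order, those that meet $(s-p,s]$ and have a smaller value than all later ones. Its first value is therefore the minimum of $A$ on $(s-p,s]$, and Line~\ref{l:test} tests~\eqref{eq:test} for the next term.

Finally, consider a time $t$ with $s<t<s'$, where $s'=+\infty$ in case of failure. No term was placed at $s$, since otherwise $s'=s+1$. If the test failed because $\ell_{k+1}>s$, then $\ell_{k+1}\ge s'>t$. Otherwise the first run has value at most $k$, and it still meets $(t-p,t]$ because its expiry is at least $s'$. In both cases the rule does not place the next term at $t$.

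\smallskip
\textit{Complexity analysis.}
The function $A$ changes at most $n+K$ times, so $O(N)$ pairs are created and removed. Each new value of $s$ is of the form $\sigma_k+1$ or $\ell_k$, or is a breakpoint, or is the expiry of a pair that is removed in the same iteration. There are thus $O(N)$ iterations. Each takes constant time apart from placing terms and removing pairs.
\end{proof}

\section{Earliest schedules in near-linear time}\label{sec:main}

We now turn to the full problem.

\problem{Earliest schedule problem}{Given an instance with $n$ jobs of length $p$, compute an earliest schedule, or report that no schedule exists.}

\begin{theorem}\label{th:main}
The earliest schedule problem can be solved by $O(N\log N)$ deterministic operations and one single-source shortest path computation in a digraph with $O(N\log N)$ nodes and arcs, whose weights are integers between $-n$ and $O(N^3)$. In particular, it can be solved by a Las Vegas algorithm in $O(N\log^4N\log\log N)$ expected time, and deterministically in $N\log^{O(1)}N$ time.
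\end{theorem}

We first express the lower bounds needed by Algorithm~\ref{alg:seq} as distances in a dense graph on the events. We then show how to obtain a sparse graph with the same distances.

\subsection{Equivalence between schedules and potentials}

For times $a$ and $b$, define
\[
w(a,b)=\sum_{i\ge0\,:\,a+ip<b}c(a+ip)
\qquad\text{and}\qquad
J(a,b)=|\{j: a\le r_j\text{ and }d_j\le b\}|.
\]
The function $w(a,\cdot)$ is non-decreasing, and $w(a,b)=0$ for $b\le a$. The \emph{constraint graph} $H$ has node set $\Theta$. For each pair of events $a<b$, it has a \emph{forward arc} from $a$ to $b$ of weight $w(a,b)$ and a \emph{backward arc} from $b$ to $a$ of weight $-J(a,b)$. It has one more arc, from $\theta_1$ to $\theta_L$, of weight $n$. This graph is essentially that of~\cite{DH11,LQ11,FQ15}, restricted to the events. We include the proofs of the properties that we need.

A \emph{potential} is a function $y:\Theta\to\mathbb Z$ with $y(\theta_1)=0$ such that $y(v)\le y(u)+\omega$ for every arc from $u$ to $v$ of weight $\omega$. Explicitly, $y(\theta_L)\le n$ and
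\begin{equation}\label{eq:pot}
J(a,b)\le y(b)-y(a)\le w(a,b)\quad\text{for all events }a<b.
\end{equation}
A potential is thus non-decreasing, and $y(\theta_L)=n$ because $J(\theta_1,\theta_L)=n$. A potential exists exactly when $H$ has no negative cycle. In that case the distances from $\theta_1$ form a potential, which is pointwise the largest.

As an example, take one machine, $p=3$, and two jobs with windows $[0,4)$ and $[1,2)$. The cycle $0\to2\to1\to4\to0$ has weight $1-1+1-2=-1$, and indeed no schedule exists.

\begin{lemma}\label{lem:nec}
If $\sigma$ is the sequence of a schedule, then the restriction of $x_\sigma$ to $\Theta$ is a potential.
\end{lemma}

\begin{proof}
No job starts before $\theta_1$, and there are $n$ jobs. For $a<b$, the number of jobs starting in $[a,b)$ is $x_\sigma(b)-x_\sigma(a)$. These jobs include all those counted by $J(a,b)$. Moreover, $[a,b)$ is covered by the intervals $[a+ip,a+(i+1)p)$ with $i\ge 0$ and $a+ip<b$, each of which contains at most $c(a+ip)$ starts.
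\end{proof}

\begin{lemma}\label{lem:ext}
For every potential $y$, there is an admissible sequence whose counting function agrees with $y$ on $\Theta$.
\end{lemma}

\begin{proof}
Define
\[
x(t)=\min\Bigl\{n,\ \min_{a\in\Theta}\bigl(y(a)+w(a,t)\bigr)\Bigr\}.
\]
For an event $b$, the choice $a=b$ gives $y(b)\le n$. No other choice gives less, by~\eqref{eq:pot} when $a<b$ and by monotonicity when $a>b$. Hence $x$ agrees with $y$ on $\Theta$. The function $x$ is integer-valued and non-decreasing, equals $0$ up to $\theta_1$, and equals $n$ from $\theta_L$ on. It is therefore the counting function of a sequence.

We check that $x(t+p)\le x(t)+c(t)$. This is clear if $x(t)=n$. Otherwise, let $a$ be an event with $x(t)=y(a)+w(a,t)$, and let $a'$ be the least time of the form $a+ip$, with $i\ge0$, that is at least $t$. Then $w(a,a')=w(a,t)$. If $c$ is constant on $[t,a']$, we get
\[
x(t+p)\le y(a)+w(a,a'+p)=y(a)+w(a,a')+c(a')=x(t)+c(t).
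\]
If not, let $b$ be the least time in $[t,a')$ with $c(b+1)\ne c(b)$. Then $b$ is an event, $c(b)=c(t)$, and
\[
y(b)=x(b)\le y(a)+w(a,b)\le y(a)+w(a,a')=x(t).
\]
Since $b\ge t$, we have $w(b,t+p)\le c(b)$. Hence $x(t+p)\le y(b)+c(b)\le x(t)+c(t)$.
\end{proof}

\begin{proposition}\label{prop:eq}
A schedule exists if and only if a potential exists. Given the largest potential, an earliest schedule can be computed in $O(N\log N)$ time.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lem:nec}. For the other, let $y$ be the largest potential, and set
\[
\ell_k=\max\{a\in\Theta: y(a)<k\}\quad\text{for }1\le k\le n.
\]
We claim that a sequence $\sigma'$ satisfies $\sigma'\ge\ell$ if and only if $x_{\sigma'}\le y$ on $\Theta$. If $x_{\sigma'}\le y$, then $x_{\sigma'}(\ell_k)<k$, which means $\sigma'_k\ge\ell_k$. Conversely, suppose $\sigma'\ge\ell$, and let $a$ be an event with $y(a)<n$. For $k=y(a)+1$ we have $\sigma'_k\ge\ell_k\ge a$, so $x_{\sigma'}(a)\le y(a)$. This inequality is trivial when $y(a)=n$, and the claim follows.

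By the claim, the admissible sequence $\sigma^*$ given by Lemma~\ref{lem:ext} satisfies $\sigma^*\ge\ell$. Algorithm~\ref{alg:seq} thus returns an admissible sequence $\sigma$ with $\ell\le\sigma\le\sigma^*$. The first inequality gives $x_\sigma\le y$ on $\Theta$, and the second gives $x_\sigma\ge y$. Hence $x_\sigma=y$ on $\Theta$.

We now match the jobs to the terms of $\sigma$. Take any set $S$ of jobs, and split the union of their windows into maximal intervals. Each such interval $[a,b)$ has events as endpoints. It contains the windows of at most $J(a,b)$ jobs of $S$, and it contains $y(b)-y(a)\ge J(a,b)$ terms of $\sigma$. Summing over the intervals shows that Hall's condition holds. A perfect matching therefore exists, and the rule of~\cite{Glover67} finds one. It defines a schedule with sequence $\sigma$.

Finally, let $\sigma'$ be the sequence of any schedule. By Lemma~\ref{lem:nec} and the maximality of $y$, we have $x_{\sigma'}\le y$ on $\Theta$. Hence $\sigma'\ge\ell$, and Theorem~\ref{th:seq} gives $\sigma\le\sigma'$.
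\end{proof}

\subsection{Recording a scan as a graph}

Consider a list of $L\ge2$ cells, all initially closed. A \emph{scan} is a series of operations of three kinds.
\begin{itemize}
\item $\Open(a)$ opens the closed cell $a$ and gives it cost $0$.
\item $\Add(I,\delta)$ adds $\delta$ to the cost of each open cell in an interval $I$ of the list.
\item $\Mark(b)$ changes nothing, and gives the name $b$ to the current moment.
\end{itemize}
A \emph{record} of the scan is a weighted acyclic digraph having a node without outgoing arcs for each cell, a node without incoming arcs for each mark, and possibly other nodes, with the following property. If cell $a$ is open at mark $b$, there is exactly one path from $b$ to $a$, and its weight is the cost of $a$ at that moment. Otherwise there is no such path.

\begin{lemma}\label{lem:record}
Consider a scan with $Q$ operations in which all increments $\delta$ have the same sign. A record with $O(L+Q\log L)$ nodes and arcs can be built in $O(L+Q\log L)$ time. The weight of each arc lies between $0$ and the cost of some cell at some moment of the scan.
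\end{lemma}

\begin{proof}
Halve the list recursively, and call the resulting intervals \emph{basic}. A \emph{handle} for a basic interval $B$ is the symbol $\bot$ when no cell of $B$ is open. Otherwise it is a pair $(v,\gamma)$, made of a node and an offset, with the following property: the paths from $v$ to cells are in bijection with the open cells of $B$, and the path to $a$ has weight equal to the cost of $a$ minus $\gamma$. We use two constant-time operations.
\begin{itemize}
\item \emph{Join} takes handles for the two halves of $B$. If both are $\bot$, it returns $\bot$. Otherwise it creates a node $v$ that stores the two handles and has an arc of weight $\gamma'$ to $v'$ for each stored pair $(v',\gamma')$. It returns $(v,0)$.
\item \emph{Split} takes a handle for a basic interval with at least two cells. From $\bot$ it returns $\bot$ twice. From $(v,\gamma)$ it returns copies of the two handles stored in $v$, with $\gamma$ added to the offset of each one that is not $\bot$.
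\end{itemize}
Both operations turn correct handles into correct handles.

We maintain a handle for the whole list, initially $\bot$. To perform $\Add(I,\delta)$ on a handle for $B$, we proceed as follows. If the handle is $\bot$, or if $B$ is disjoint from $I$, we return the handle. If $B\subseteq I$, we add $\delta$ to its offset. Otherwise we split it, recurse on both halves, and join the results. To perform $\Open(a)$, we split down to the interval $\{a\}$, replace its handle by $(a,0)$, and join back up. To perform $\Mark(b)$, we create the node $b$ and, if the current handle is a pair $(v,\gamma)$, an arc from $b$ to $v$ of weight $\gamma$.

Arcs always go from a new node to an older one, and are never modified. The graph is thus acyclic, and the paths leaving a mark remain those described by the handle at the time of the mark. So the graph is a record. Each operation splits at most two basic intervals per level, and costs $O(\log L)$.

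All offsets and weights are zero or have the sign of the increments. At the end of the operation that creates it, an arc lies on a path whose weight, added to at most one offset, is the cost of an open cell. This gives the bound on the weights.
\end{proof}

\subsection{Solving the earliest schedule problem}

We produce the arcs of $H$ with two scans that visit the events in order of time. The \emph{backward scan} has $\Theta^{time}$ as its list of cells. When a job is passed, it contributes to $J(a,\cdot)$ for all events $a$ up to its release time, and these form a prefix of that list. The \emph{forward scan} has $\Theta^{phase}$ as its list of cells. The quantity $w(a,\cdot)$ grows each time the phase of $a$ is passed. Between two consecutive events, all phases are passed the same number of times, except for a cyclic interval of phases that is passed once more. Algorithm~\ref{alg:graph} performs both scans.

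\begin{algorithm}[t]
\Input{An instance, with the doubly-sorted representation of its events.}
\Output{A weighted digraph $G$ whose node set contains $\Theta$.}
Start a backward scan on $\Theta^{time}$ and a forward scan on $\Theta^{phase}$.\;
\For{$h:=1$ \KwTo $L$}{
  Set $b:=\theta_h$.\;
  \For{each job $j$ with $d_j=b$}{In the backward scan, $\Add(\{a:a\le r_j\},-1)$.\label{l:job}}
  In both scans, $\Mark(b)$ and then $\Open(b)$.\;
  \If{$h<L$}{
    Write $\theta_{h+1}-b=qp+\rho$ with $0\le\rho<p$.\;
    In the forward scan, add $\min\{q,n\}\,c(b)$ to all open cells.\label{l:all}\;
    In the forward scan, add $c(b)$ to the open cells that have the phase of a time in $[b,b+\rho)$.\label{l:arc}\;
  }
}
Build records of both scans with Lemma~\ref{lem:record}, and reverse all arcs of the forward record.\;
For each event $b$, merge the cell $b$ and the mark $b$ of both records into a single node $b$.\;
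Add an arc of weight $n$ from $\theta_1$ to $\theta_L$, and \Return the resulting graph $G$.\;
\caption{Computing a sparse substitute for the constraint graph.}
\label{alg:graph}
\end{algorithm}

\begin{lemma}\label{lem:scan}
At mark $b$, the open cells of both scans are the events $a<b$. The cost of such a cell is $-J(a,b)$ in the backward scan. In the forward scan it is a number $w'(a,b)$ with
\[
\min\{w(a,b),n\}\le w'(a,b)\le w(a,b).
\]
\end{lemma}

\begin{proof}
The first statement follows from the order of the operations. Before mark $b$, Line~\ref{l:job} has been executed for exactly the jobs with $d_j\le b$. Such a job decreases the cost of $a$ exactly when $a\le r_j$, because then $a<d_j$ and $a$ is already open. The backward cost is thus $-J(a,b)$.

For the forward scan, let $a\le\theta_h$. The difference $w(a,\theta_{h+1})-w(a,\theta_h)$ is the sum of $c(t)$ over the times $t\in[\theta_h,\theta_{h+1})$ that have the phase of $a$. The function $c$ equals $c(\theta_h)$ on this interval. The number of such times is $q+1$ if the phase of $a$ occurs in $[\theta_h,\theta_h+\rho)$, and $q$ otherwise. As $w(a,a)=0$, the cost would be exactly $w(a,b)$ if Line~\ref{l:all} used $q$ instead of $\min\{q,n\}$. Taking the minimum can only lower the cost. It does so only when $q>n$ and $c(\theta_h)\ge1$, and in that case the amount added is still at least $n$.
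\end{proof}

\begin{proposition}\label{prop:sparse}
Algorithm~\ref{alg:graph} runs in $O(N\log N)$ time. Its output $G$ has $O(N\log N)$ nodes and arcs, with integer weights between $-n$ and $O(N^3)$. If no potential exists, then $G$ has a negative cycle reachable from $\theta_1$. Otherwise $G$ has no negative cycle, and the distances from $\theta_1$ to the events form the largest potential.
\end{proposition}

\begin{proof}
\textit{Correctness.}
Let $H'$ be obtained from $H$ by replacing each forward weight $w(a,b)$ with $w'(a,b)$. The two graphs have the same potentials. Indeed, a potential of $H'$ is one of $H$ because $w'\le w$. Conversely, a potential of $H$ takes its values in $[0,n]$, so it satisfies $y(b)-y(a)\le\min\{w(a,b),n\}\le w'(a,b)$ for $a<b$.

Consider a non-empty walk of $G$ from an event to an event, with no event in its interior. The two records share only the events. So the walk is the added arc, or a path from a mark to a cell in the backward record, or the reversal of such a path in the forward record. By Lemma~\ref{lem:scan}, these walks correspond one to one to the arcs of $H'$, with the same endpoints and weights. Every cycle of $G$ contains an event, since the records are acyclic. Hence $G$ has a negative cycle if and only if $H'$ has one, and otherwise the two graphs have the same distances between events. Finally, $\theta_1$ reaches every other event through a forward arc, and so it reaches every cycle.

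\smallskip
\textit{Complexity analysis.}
The cells concerned by Line~\ref{l:arc} form at most two intervals of $\Theta^{phase}$, which are found by binary search. Each scan thus has $O(N)$ operations. The backward increments are negative, and the backward costs are at least $-n$. The forward increments lie in $[0,n^2]$, so the forward costs are $O(N^3)$. Lemma~\ref{lem:record} gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We build $G$, delete the nodes that $\theta_1$ does not reach, and compute shortest paths from $\theta_1$. By Propositions~\ref{prop:eq} and~\ref{prop:sparse}, a negative cycle means that no schedule exists, and otherwise the distances yield an earliest schedule in $O(N\log N)$ further time. The running times follow from~\cite{BCF23} and~\cite{HJS25}, with $\nu,\mu=O(N\log N)$ and $W=n+1$.
\end{proof}

Using~\cite{Goldberg95} for the shortest paths instead gives deterministic time $O(N^{3/2}\log^{5/2}N)$.

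\section{Solving classical equal-length scheduling problems}\label{sec:solving}

The bounds below are expected times. They all hold deterministically with larger powers of the logarithm.

\paragraph*{Makespan and total completion time.}
An earliest schedule minimizes the $k$th smallest completion time for every $k$. Among the schedules that meet all deadlines, it thus minimizes every non-decreasing function of the sorted completion times. In particular, Theorem~\ref{th:main} minimizes the makespan and the total completion time together.

\paragraph*{Number of machines.}
From now on, the number of machines is a constant function $m\ge1$. A schedule with sequence $\sigma$ then satisfies $\sigma_{k+m}\ge\sigma_k+p$, so the job starting at $\sigma_k$ can be run on machine $k\bmod m$. The least $m$ for which a schedule exists is at most $n$, and binary search finds it with $O(\log n)$ applications of Theorem~\ref{th:main}.

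\paragraph*{Maximum lateness.}
Here job $j$ has a due date $D_j$ instead of a deadline, and we minimize $\max_j(s_j+p-D_j)$. Two elementary lemmas keep the number of feasibility tests independent of the size of the numbers.

\begin{lemma}\label{lem:shift}
Every schedule can be turned, without increasing any start time, into one where each start time has the phase of some release time.
\end{lemma}

\begin{proof}
Fix an assignment of the jobs to machines. Suppose that some start time has a phase shared by no release time, and move all jobs starting at this phase one unit earlier. None of them started at its release time. If one of them started exactly when its predecessor on its machine ended, then that predecessor has the same phase and moves too. The result is thus a schedule. The sum of the start times has decreased and is bounded below, so repeating this step terminates.
\end{proof}

\begin{lemma}\label{lem:search}
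Let $\Pi$ be a predicate on the integers that holds exactly for $z\ge z^*$. Suppose that we know $z_0$ with $z^*\in[z_0,z_0+2np]$, and two sets $X,Y$ of at most $n$ integers such that $z^*$ has the phase of an element of $X+Y$. Then $z^*$ can be found with $O(\log n)$ evaluations of $\Pi$ and $O(n\log^2n)$ additional time.
\end{lemma}

\begin{proof}
Binary search over the values $z_0+ip$ gives $z_1$ with $z^*\in(z_1,z_1+p]$. Replace each element of $X$ by the integer of the same phase in $[0,p)$, and each element of $Y$ by the integer of the same phase in $(z_1,z_1+p]$. All sums now lie in $(z_1,z_1+2p)$, so $z^*$ belongs to $(X\cup(X-p))+Y$. It is the least element of this multiset that satisfies $\Pi$. We find it by binary search on the rank, selecting each tested element with~\cite{FJ82}.
\end{proof}

\begin{corollary}\label{cor:lateness}
Given $n$ jobs of length $p$ with release times and due dates, a schedule on $m$ machines that minimizes the maximum lateness can be computed in $O(n\log^5n\log\log n)$ expected time.
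\end{corollary}

\begin{proof}
Let $\Pi(z)$ state that the windows $[r_j,D_j+z-p+1)$ are non-empty and admit a schedule. Then $z^*$ is the optimal lateness, and it is at least $z_0=\max_j(r_j+p-D_j)$. Running the jobs on one machine in order of release, each as early as possible, starts job $j$ by time $r_j+(n-1)p$. Hence $z^*\le z_0+(n-1)p$. By Lemma~\ref{lem:shift}, $z^*$ has the phase of $r_i-D_j$ for some $i,j$. We apply Lemma~\ref{lem:search}, evaluating $\Pi$ with Theorem~\ref{th:main}.
\end{proof}

\paragraph*{Extreme start times.}
We finally compute, for each job, its least and greatest start time over all schedules. This is the task of enforcing bounds consistency on the multi-inter-distance constraint of~\cite{OQ11}.

\begin{corollary}\label{cor:bounds}
Given an instance on $m$ machines that admits a schedule, the least and greatest possible start times of one job can be computed in $O(n\log^5n\log\log n)$ expected time. Those of all jobs can be computed in $O(n^2\log^5n\log\log n)$ expected time.
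\end{corollary}

\begin{proof}
Fix a job $j$. Let $\Pi(z)$ state that $z\ge r_j$ and that a schedule exists when $d_j$ is replaced by $\min\{d_j,z+1\}$. Then $z^*$ is the least possible start time of $j$. By Lemma~\ref{lem:shift}, it has the phase of a release time.

We also have $z^*\le r_j+2np$. To see this, take a schedule with $s_j>r_j+2np$, and consider the $2n$ intervals $[r_j+ip,r_j+(i+1)p)$ with $0\le i<2n$. The execution of each other job meets at most two of them. One of them therefore meets no other job, and $j$ can be moved there.

Lemma~\ref{lem:search} now applies, with $z_0=r_j$, with $X$ the set of release times, and with $Y=\{0\}$. The greatest start time is obtained in the same way after reversing time.
\end{proof}

\end{document}
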